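\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title{The topological classification of irregular surfaces of general type up to finite \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Freedman's classification of simply connected surfaces to irregular surfaces, up to finite \'etale covers. The result applies to every residually finite fundamental group and, for each group, to all but finitely many families of minimal surfaces of general type. When the universal cover is not spin, a complete set of invariants consists of $K^2$, $\chi$, the fundamental group and the fundamental class in its homology. The group is not assumed to be good in the sense of Freedman.

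If the fundamental group is free abelian or is that of a curve of positive genus, no family is excluded, and we also make the invariants explicit in the spin case. As a consequence, the genus of the Albanese fibration is not a topological invariant.
\end{abstract}

\section{Introduction}
By Freedman's theorem \cite{Fre82}, the oriented homeomorphism type of a simply connected surface is determined by $K^2$, $\chi$ and the parity of the intersection form. Irregular surfaces have further invariants, and their moduli spaces are usually studied after fixing these (see \cite{CC91,CC93,CP06,Lin17} for $p_g=q=1$). For instance, when $p_g=q=1$, the number of summands of the direct image of the canonical sheaf under the Albanese map is a topological invariant \cite{CC91}. The genus $g$ of the Albanese fibre is a differentiable invariant by Seiberg--Witten theory (\cite{Cat00}, \cite{CP06} Remark 1.1). One would like to have the complete list of topological invariants.

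Kreck \cite{Kre99} reduced to bordism theory the classification of 4-manifolds \emph{up to connected sum with copies of $S^2\times S^2$}. There are two obstacles to removing these summands. One is an algebraic cancellation problem over the group ring. The other is that topological surgery in dimension 4 is available only for the so-called good groups, and the groups known to be good do not include the fundamental group of a curve of genus at least 2.

Cancellation theorems were proved by Hambleton--Kreck \cite{HK88} for finite groups, by Crowley--Sixt \cite{CS11} for polycyclic-by-finite groups and by Khan \cite{Kha17} for virtually abelian groups, in each case for manifolds which already contain enough summands $S^2\times S^2$ (see also \cite{Ham22}). For fundamental groups of curves, Hambleton--Kreck--Teichner \cite{HKT09} classify 4-manifolds in terms of the intersection form over the group ring. This form is hard to compute for an algebraic surface, and in genus at least 2 their classification is only up to $s$-cobordism.

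\vspace{2ex}
We show here that for irregular surfaces both obstacles disappear on a finite cover. We call two surfaces \emph{topologically commensurable} if they have finite \'etale covers which are orientedly homeomorphic. For a finitely presented group $\pi$, let $\mu(\pi)$ be the minimum of $1-a+b$ over all presentations of $\pi$ with $a$ generators and $b$ relations. We consider the following condition:

\vspace{1ex}
$(\star)$ $S$ is of general type, $\pi_1(S)$ is residually finite, and some finite \'etale cover $T$ of $S$ satisfies $q(T)>0$ and $\chi(\mathcal O_T)>\mu(\pi_1(T))$.

\vspace{1ex}
Minimal surfaces of general type with bounded $\chi$ form finitely many families. Hence $(\star)$ holds for all but finitely many families of irregular minimal surfaces of general type with a given residually finite fundamental group. Our main result is the following.

\begin{theorem}\label{main}
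Let $S$ and $S'$ satisfy $(\star)$. The following conditions are equivalent:

(a) $S$ and $S'$ are topologically commensurable;

(b) they have finite \'etale covers $T$, $T'$ which become orientedly homeomorphic after connected sum with the same number of copies of $S^2\times S^2$.

\noindent If neither universal cover is spin, these conditions are also equivalent to:

(c) they have finite \'etale covers $T$, $T'$ with the same $K^2$ and $\chi$, and there is an isomorphism $\pi_1(T)\cong\pi_1(T')$ which matches the images of the fundamental classes in $H_4(\pi_1(T),\Z)$ and $H_4(\pi_1(T'),\Z)$.
\end{theorem}

In section 2 we prove a cancellation theorem for finite covers of 4-manifolds (cf. Theorem \ref{cancel}). We apply Freedman's embedding theorem only to the universal cover, which is simply connected, and obtain one summand $S^2\times S^2$ in a finite cover. A further cyclic cover of degree $n$ contains $n$ such summands, while the number of summands needed to construct a homeomorphism stays bounded. In section 3 we check that the inequality in $(\star)$ provides the homology classes to which the embedding theorem is applied.

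In section 4 we prove Theorem \ref{main} and work out two cases in which $(\star)$ is automatic. If $\pi_1(S)$ is the fundamental group of a curve of positive genus, the complete invariants are the point $[q-1:\chi:K^2]\in\PP^2(\Q)$ and a type which takes three values (cf. Theorem \ref{curves}). Free abelian groups are treated in Theorem \ref{abelian}; this case covers the surfaces constructed in \cite{Lin17}. We also obtain arbitrarily many homeomorphic minimal surfaces with distinct Albanese genera (cf. Corollary \ref{genus}).

We do not bound the degree of the covers, and we do not decide when $S$ and $S'$ themselves are homeomorphic. The method gives nothing for aspherical surfaces, which never satisfy $(\star)$.

\vspace{2ex}
\noindent\textbf{Notation and conventions.}
A surface is a smooth connected complex projective surface, not necessarily minimal. We write $\chi=\chi(\mathcal O_S)$ and $q=h^1(\mathcal O_S)$. The Euler number and the signature are denoted by $e$ and $\sigma$, so that $e=12\chi-K^2$ and $\sigma=K^2-8\chi$ for a surface.

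A 4-manifold is connected, oriented and topological, unless we say that it is smooth. Homeomorphisms between 4-manifolds preserve the orientation and are denoted by `$\approx$'. Covers of 4-manifolds are connected, and $\widetilde X$ is the universal cover of $X$. We put $W=S^2\times S^2$ and write $X\#kW$ for the connected sum of $X$ with $k$ copies of $W$. It is well defined up to homeomorphism by the annulus theorem (see \cite{FQ90}). A \emph{hyperbolic pair} in $H_2(X,\Z)$ is a pair $x,y$ with $x^2=y^2=0$ and $x\cdot y=1$. The topological results that we quote are stated in the Appendix.

\section{Constructing homeomorphisms between finite covers}
This section is devoted to the following cancellation theorem.

\begin{theorem}\label{cancel}
Let $X$ and $X'$ be closed 4-manifolds with $X\#kW\approx X'\#kW$ for some $k$. Assume that $\pi_1(X)$ is residually finite, that $b_1(X)>0$, and that each of $H_2(\widetilde X,\Z)$ and $H_2(\widetilde X',\Z)$ contains a hyperbolic pair. Then $X$ and $X'$ have homeomorphic finite covers of the same degree.
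\end{theorem}

By a \emph{$k$-block} in a 4-manifold $Z$ we mean a compact subset with bicollared boundary which is homeomorphic to the complement of a standard open ball in $S^4\#kW$. Blocks are simply connected. To \emph{delete} a block is to replace it by a 4-ball. If this produces the 4-manifold $Z_0$, then $Z\approx Z_0\#kW$.

First we show that the number of summands $W$ which are needed does not grow in cyclic covers. The summands are reused along the cover, in a way that recalls the Eilenberg--Mazur swindle.

\begin{lemma}\label{sweep}
Let $Y$ and $Y'$ be closed 4-manifolds. Fix a homeomorphism $Y\#kW\approx Y'\#kW$ with $k\geq1$, and use it to identify their fundamental groups. Let $\pi_1(Y)\to\Z$ be a surjection, and let $Y_n$, $Y'_n$ be the associated cyclic covers of degree $n$. Then there is an integer $c\geq1$ such that
$$Y_n\#cW\approx Y'_n\#cW\qquad\text{for all }n\geq c.$$
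\end{lemma}
\begin{proof}
The manifold $Z=Y\#kW$ contains $k$-blocks $P$ and $P'$ such that deleting $P$ gives $Y$ and deleting $P'$ gives $Y'$. These two blocks may intersect. Let $Z_\infty$ be the infinite cyclic cover of $Z$ and let $t$ generate its deck group. Lift $P$, $P'$ to blocks $P_0,P_0'\subset Z_\infty$, and put $P_i=t^iP_0$ and $P_i'=t^iP_0'$. The $P_i$ are pairwise disjoint, and so are the $P_i'$. By compactness there is an integer $r\geq0$ such that $P_i\cap P_l'=\emptyset$ whenever $|i-l|>r$.

Put $c=(2r+1)k$, let $n\geq c$, and put $m=n-2r-1\geq0$. We keep the names $P_i$, $P'_l$ $(1\leq i,l\leq n)$ for the images of these blocks in $Z_n=Z_\infty/\langle t^n\rangle$. In $Z_n$ we have
\begin{equation}\label{disjoint}
P_i\cap P'_l=\emptyset\qquad\text{if }\ r<i-l<n-r.
\end{equation}
Let $I,J\subset\{1,\dots,n\}$. If the blocks $P_i$ $(i\in I)$ and $P'_l$ $(l\in J)$ are pairwise disjoint, denote by $Z(I,J)$ the result of deleting all of them from $Z_n$. Deleting all the $P_i$ gives $Y_n$, and deleting all the $P_l'$ gives $Y_n'$.

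For $0\leq j\leq m$ set
$$I_j=\{j+r+2,\dots,n-r\},\qquad J_j=\{1,\dots,j\}.$$
These sets have $m-j$ and $j$ elements. Let $j<m$. For $i\in I_j$ and $l\in J_{j+1}$ we have $r+1\leq i-l\leq n-r-1$, so $Z(I_j,J_{j+1})$ is defined by (\ref{disjoint}). It is obtained from $Z(I_j,J_j)$ by deleting $P'_{j+1}$, and from $Z(I_{j+1},J_{j+1})$ by deleting $P_{j+r+2}$. Therefore
$$Z(I_j,J_j)\approx Z(I_j,J_{j+1})\#kW\approx Z(I_{j+1},J_{j+1}).$$
It follows that $Z(I_0,\emptyset)\approx Z(\emptyset,J_m)$. On the left exactly $2r+1$ of the blocks $P_i$ remain, so this manifold is $Y_n\#cW$. In the same way the right hand side is $Y'_n\#cW$.
\end{proof}

Next we produce a block in a finite cover. Residual finiteness is used as in Scott \cite{Sco78}.

\begin{lemma}\label{split}
Let $X$ be a closed 4-manifold such that $\pi_1(X)$ is residually finite and $H_2(\widetilde X,\Z)$ contains a hyperbolic pair. Then there is a subgroup $\Gamma\subset\pi_1(X)$ of finite index such that $\widetilde X/\Gamma_1$ contains a $1$-block for every subgroup $\Gamma_1\subset\Gamma$.
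\end{lemma}
\begin{proof}
By Theorem \ref{freedman}, $\widetilde X$ contains a $1$-block. Let $N$ be a compact neighbourhood of it. Only finitely many $\gamma\neq1$ in $\pi_1(X)$ satisfy $\gamma N\cap N\neq\emptyset$. Choose $\Gamma$ of finite index containing none of them. Then $N$ embeds in $\widetilde X/\Gamma_1$ for every $\Gamma_1\subset\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cancel}]
Identify $\pi_1(X)$ with $\pi_1(X')$ by the given homeomorphism. Apply Lemma \ref{split} to $X$ and to $X'$, and let $\Gamma_1$ be the intersection of the two subgroups, say of index $d$. The corresponding covers can be written as
$$X_1\approx Y\#W,\qquad X_1'\approx Y'\#W.$$
The given homeomorphism lifts to $X_1\#dkW\approx X_1'\#dkW$. Hence
$$Y\#(dk+1)W\approx Y'\#(dk+1)W.$$
Since $b_1(X)>0$, the group $\Gamma_1$ surjects onto $\Z$. Let $c$ be as in Lemma \ref{sweep}. The cyclic covers of degree $c$ of $X_1$ and $X_1'$ are $Y_c\#cW$ and $Y_c'\#cW$, and these are homeomorphic by that lemma.
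\end{proof}

\section{The intersection form of the universal cover}
Now we give a numerical condition for the existence of a hyperbolic pair. Throughout this section $X$ is a closed smooth 4-manifold with infinite fundamental group $\pi$. We write $\mu=\mu(\pi)$ and assume
\begin{equation}\label{ineq}
e(X)-|\sigma(X)|>2\mu.
\end{equation}

\begin{theorem}\label{pair}
Under assumption (\ref{ineq}), $H_2(\widetilde X,\Z)$ contains a hyperbolic pair.
\end{theorem}

Let $C$ be the 2-complex of a presentation of $\pi$ with $e(C)=\mu$. The next two lemmas compare $X$ with $C$. Comparisons of this kind go back to Hausmann--Weinberger \cite{HW85}; for their $L^2$ versions see \cite{Luc02}.

\begin{lemma}\label{primitive}
No prime divides all the numbers $x\cdot y$ with $x,y\in H_2(\widetilde X,\Z)$.
\end{lemma}
\begin{proof}
Suppose that $p$ is such a prime, and put $b=\dim H_1(\pi,\F_p)$. The space $H_2(X,\F_p)$ has dimension $e(X)-2+2b$, and its intersection form is nondegenerate. Let $U$ be the image of $H_2(\widetilde X,\Z)$ in this space. The images of $x$ and $y$ have intersection number $\sum_{\gamma\in\pi}x\cdot\gamma y$ modulo $p$, so $U$ is totally isotropic. Hence its codimension is at least $\frac12e(X)-1+b$.

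On the other hand, by Hopf's exact sequence this codimension equals
$$\dim H_2(\pi,\F_p)\leq\dim H_2(C,\F_p)=\mu-1+b.$$
Thus $e(X)\leq2\mu$, which contradicts (\ref{ineq}).
\end{proof}

\begin{lemma}\label{indefinite}
$H_2(\widetilde X,\Z)$ contains classes of positive and of negative self-intersection.
\end{lemma}
\begin{proof}
Let $\cH=\cH^+\oplus\cH^-$ be the space of $L^2$ harmonic 2-forms on $\widetilde X$, split into its self-dual and anti-self-dual parts. Let $\beta$ be the first $L^2$-Betti number of $\pi$. By Theorem \ref{L2} and (\ref{ineq}), the von Neumann dimensions satisfy
\begin{equation}\label{dimH}
\dim_\pi\cH^\pm=\tfrac12\big(e(X)\pm\sigma(X)\big)+\beta>\mu+\beta.
\end{equation}
Let $\cH_0\subset\cH$ be the closure of the image of $H_2(\widetilde X,\R)=H^2_c(\widetilde X,\R)$. We claim that $\dim_\pi(\cH/\cH_0)\leq\mu+\beta$.

Choose a map $C\to X$ inducing an isomorphism of fundamental groups. By cell trading, $X$ is homotopy equivalent to a finite complex obtained from $C$ by attaching cells of dimension at least 2. The new 2-cells are attached along loops which are null-homotopic in $C$. So we may assume that the 2-skeleton is the wedge of $C$ with $s$ spheres. The space of $\ell^2$ 2-cycles of the universal cover is then
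$$H_2^{(2)}(\widetilde C)\oplus\ell^2(\pi)^s,$$
and it maps onto the reduced $\ell^2$-homology, which is $\cH$. Finite cycles are dense in the second summand, so this summand maps into $\cH_0$. Hence $\cH/\cH_0$ is a quotient of $H_2^{(2)}(\widetilde C)$, whose dimension is $e(C)+\beta=\mu+\beta$. This proves the claim.

By the claim and (\ref{dimH}), both $\cH_0\cap\cH^+$ and $\cH_0\cap\cH^-$ are nonzero. So the continuous function $\omega\mapsto\int\omega\wedge\omega$ takes both signs on $\cH_0$, and hence on the dense image of $H^2_c(\widetilde X,\R)$. The harmonic projection of a closed form $\omega$ with compact support is an $L^2$ limit of forms $\omega-d\eta_j$, where the $\eta_j$ have compact support. By Stokes' theorem, the projection therefore does not change $\int\omega\wedge\omega$. Thus the intersection form takes both signs on $H_2(\widetilde X,\R)$. Approximating by rational classes and clearing denominators gives the lemma.
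\end{proof}

\begin{proof}[Proof of Theorem \ref{pair}]
Homology classes have compact support, and $\pi$ is infinite. So any finite set of classes can be moved by a deck transformation until it is orthogonal to another given finite set. This has two consequences. The set $A$ of all products $x\cdot y$ is closed under addition, and so is the set $B$ of all squares $z^2$.

Since $A=-A$, Lemma \ref{primitive} gives $A=\Z$. Choose $x,y$ with $x\cdot y=1$. By Lemma \ref{indefinite}, the semigroup $B\subset\Z$ contains integers of both signs, so it is a group. Hence there are classes $z,w$ with $z^2=-x^2$ and $w^2=-y^2$. After moving them we may assume that $z$ is orthogonal to $x,y$ and that $w$ is orthogonal to $x,y,z$. Then $x+z$, $y+w$ is a hyperbolic pair.
\end{proof}

\begin{remark}
The inequality (\ref{ineq}) has to be strict. Equality holds for every irrational ruled surface, and there the form on $H_2(\widetilde X,\Z)$ is negative semidefinite.
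\end{remark}

\section{The case of irregular surfaces}
We now combine the two previous sections.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b) and (c). If neither universal cover is spin, then (c) implies (b) by Theorem \ref{kreck} (i). It remains to deduce (a) from (b).

Let $T_0$ be a cover of $S$ as in $(\star)$. The Bogomolov--Miyaoka--Yau inequality $K^2\leq9\chi$ gives
$$e(T_0)-|\sigma(T_0)|=\min\{4\chi,\ 20\chi-2K^2\}\geq2\chi>2\mu(\pi_1(T_0)),$$
where $\chi$ and $K^2$ are the invariants of $T_0$. By Theorem \ref{pair}, $H_2(\widetilde S,\Z)$ contains a hyperbolic pair. The same holds for $S'$.

Let $T$, $T'$ be as in (b). We may replace them by corresponding finite covers, so we may assume that $T$ covers $T_0$. Then $b_1(T)>0$, and Theorem \ref{cancel} gives (a).
\end{proof}

The next two theorems also classify the surfaces whose fundamental group has a subgroup of finite index of the stated form, since one can first pass to the corresponding cover.

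\subsection{Fundamental groups of curves}
Let $S$ be a surface of general type whose fundamental group is that of a curve of genus $q\geq1$. Then $(\star)$ holds, because this group is residually finite and $\mu\leq2-2q\leq0$.

Any product of four classes in $H^1(S,\Q)$ vanishes. So the Albanese map gives a fibration $f:S\to B$ onto a curve of genus $q$. The surjection $\pi_1(S)\to\pi_1(B)$ is an isomorphism, since these groups are Hopfian. In particular every finite \'etale cover of $S$ is pulled back from $B$ and has the same Albanese fibres. Let $F$ be a smooth fibre.

Suppose that $\widetilde S$ is spin. Then $w_2(S)\in f^*H^2(B,\Z/2)$, so every \'etale cover $T$ of even degree is spin. A square root $L$ of $\omega_T$ restricts to a theta characteristic on $F$. This restriction does not depend on $L$, because line bundles of order 2 come from the base curve. Passing to a common cover shows that it does not depend on $T$. By Lemma \ref{spin} its parity does not depend on $F$.

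\begin{defn}
The \emph{type} of $S$ is \emph{non-spin} if $\widetilde S$ is not spin. Otherwise it is \emph{even} or \emph{odd} according to the parity of $h^0(F,L|_F)$.
\end{defn}

\begin{theorem}\label{curves}
Let $S$ and $S'$ be surfaces of general type whose fundamental groups are those of curves of positive genus. They are topologically commensurable if and only if they have the same type and the same point $[q-1:\chi:K^2]\in\PP^2(\Q)$.
\end{theorem}
\begin{proof}
An \'etale cover of degree $n$ multiplies $(q-1,\chi,K^2)$ by $n$ and preserves the type. Such covers exist for every $n$.

Suppose that the invariants agree. After passing to covers, $S$ and $S'$ have the same $q$, $\chi$ and $K^2$, and they are spin unless their type is non-spin. Identify their Albanese curves by a diffeomorphism. In the non-spin case, condition (c) of Theorem \ref{main} holds because $H_4(B,\Z)=0$. In the spin case, $S$ and $S'$ have the same class in $\Omega_4^\Spin(B)$ by Lemma \ref{spin} (i) and (ii). So condition (b) holds by Theorem \ref{kreck} (ii).

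Conversely, let $T\approx T'$ be covers of $S$ and $S'$. They have the same $q$, $\chi$ and $K^2$, and $\widetilde T$ is spin if and only if $\widetilde T'$ is. It remains to compare the parities, and for this we may assume that $T$ and $T'$ are spin. By Theorem \ref{gompf}, $T\#kW$ and $T'\#kW$ are the same smooth manifold $Z$ for some $k$. The two Albanese fibrations give maps $Z\to B$ and $Z\to B'$ which induce isomorphisms of fundamental groups. These maps are homotopic after a suitable diffeomorphism $B\cong B'$. The two spin structures on $Z$ differ by a class pulled back from $B$, which is trivial on the fibres. So the two fibres have the same class in $\Omega_2^\Spin=\Z/2$, and the parities agree by Lemma \ref{spin} (i).
\end{proof}

\begin{cor}\label{genus}
(i) For every $n$ there are $n$ pairwise homeomorphic minimal surfaces of general type with $q=1$ whose Albanese fibrations have pairwise distinct genera.

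(ii) There are two homeomorphic minimal surfaces of general type with $q\geq2$ whose Albanese fibrations are nonhyperelliptic of genus 4 and hyperelliptic of genus 6 respectively.

In each case, no two of these surfaces have diffeomorphic finite \'etale covers.
\end{cor}
\begin{proof}
Let $B$ be a curve of genus $q\geq1$. Take a smooth divisor $S\subset B\times\PP^1\times\PP^1$ of tridegree $(d,a,b)$, where $d\geq2q+1$, $a,b\geq2$, and $a$ or $b$ is odd. By Lefschetz's theorem, $\pi_1(S)=\pi_1(B)$ and restriction to $S$ is injective on $H^2(\,\cdot\,,\Z/2)$. The divisor $K_S$ is the restriction of a nef class of tridegree $(d+2q-2,a-2,b-2)$. It is congruent modulo 2 neither to $0$ nor to $F$, so $\widetilde S$ is not spin. Adjunction gives
$$g=(a-1)(b-1),\qquad\chi=g(d+q-1)-(q-1),\qquad K^2=8\chi-2abd>0.$$
In particular $S$ is minimal of general type.

(i) Take $q=1$, $d=3$, $m=3^n$, and for $1\leq j\leq n$ put
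$$a_j=m+3^j(m-1),\qquad b_j=m+3^{n-j}.$$
Then $a_j$ is odd and $(a_j-m)(b_j-m)=m(m-1)$. Hence
$$a_jb_j=m(a_j+b_j-1),\qquad g_j=(m-1)(a_j+b_j-1).$$
So $g_j$ increases strictly with $j$, while $K^2/\chi=8-2m/(m-1)$ for all $j$. By Theorem \ref{curves}, each of these surfaces has a finite cover homeomorphic to a cover of the first one. Intersecting the corresponding subgroups, we obtain pairwise homeomorphic covers of all $n$ surfaces.

(ii) Take $q=2$ and the tridegrees $(14,3,3)$ and $(9,2,7)$. Both surfaces have $\chi=59$ and $K^2=220$, so Theorem \ref{curves} applies.

The last assertion holds because $g$ is a differentiable invariant (\cite{Cat00}, \cite{CP06} Remark 1.1) and does not change under \'etale covers of these surfaces.
\end{proof}

\begin{remark}
The parity cannot be omitted in Theorem \ref{curves}. Let $E$ be an elliptic curve and let $\Sigma\subset\PP^5$ be a K3 surface of degree 8. Smooth divisors of bidegree $(4,11)$ in $E\times\PP^2$ and of bidegree $(10,2)$ in $E\times\Sigma$ are spin, with $\pi_1=\Z^2$, $\chi=180$ and $K^2=960$. Their theta characteristics have $h^0(\mathcal O_{\PP^2}(4))=15$ and $h^0(\mathcal O_\Sigma(1))=6$ sections respectively. So they are not topologically commensurable.
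\end{remark}

\subsection{Abelian fundamental groups}
Let $S$ be a surface of general type with $\pi_1(S)\cong\Z^{2q}$ and $q\geq2$. Then $(\star)$ holds, because the covers of $S$ have isomorphic fundamental groups and arbitrarily large $\chi$.

Put $V=H_1(S,\Q)$. Let $\alpha\in\bigwedge^4V$ be the image of the fundamental class under the Albanese map, divided by $\chi$. Let $\nu\in\bigwedge^{2q}V$ be a generator of $\bigwedge^{2q}H_1(S,\Z)$, divided by $\chi$.

\begin{theorem}\label{abelian}
Two such surfaces $S$ and $S'$ are topologically commensurable if and only if they have the same ratio $K^2/\chi$, their universal covers are both spin or both non-spin, and the triples $(V,\alpha,\pm\nu)$ and $(V',\alpha',\pm\nu')$ are isomorphic. For $q=2$ the last condition says that the Albanese maps have the same degree.
\end{theorem}
\begin{proof}
These data are topological invariants and do not change under finite \'etale covers, so the conditions are necessary. For $q=2$ we have $\alpha=\pm\delta\nu$, where $\delta$ is the degree of the Albanese map. This gives the last assertion.

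Conversely, identify the two triples. For a lattice $\Lambda\subset H_1(S,\Z)\cap H_1(S',\Z)$, let $S_\Lambda$ and $S'_\Lambda$ be the associated covers. They have the same $\chi$, since $\nu=\pm\nu'$. Hence they have the same $K^2$ and the same class in $H_4(\Lambda,\Z)=\bigwedge^4\Lambda$. In the non-spin case we conclude by Theorem \ref{main}.

Suppose that the universal covers are spin. Then $w_2(S)$ and $w_2(S')$ are pulled back from the Albanese tori. Take $\Lambda$ inside $2H_1(S,\Z)\cap2H_1(S',\Z)$, so that $S_\Lambda$ and $S'_\Lambda$ are spin. Choose spin structures on them and a basis of $\Lambda$. We show that $S_{2\Lambda}$ and $S'_{2\Lambda}$, with the induced spin structures, have the same class in $\Omega_4^\Spin((S^1)^{2q})$. By Theorems \ref{kreck} and \ref{main} this will finish the proof.

We compare the components described in Lemma \ref{spin} (iii). Those with $|I|=0$ or $4$ are determined by the signature and by the class in $H_4$, and those with $|I|=1$ vanish. Let $|I|=4-j$ with $j\in\{1,2\}$, and let $N\subset S_\Lambda$ be the corresponding fibre, of real dimension $j$. The fibre in $S_{2\Lambda}$ is a possibly disconnected Galois cover of $N$ with group $(\Z/2)^s$, where $s=2q-4+j$.

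For a character $x\in\F_2^s$ of this group, let $\phi(x)\in\Z/2$ be the bordism class of $N$ with its spin structure twisted by $x$. Decompose the space of sections in Lemma \ref{spin} (i) into eigenspaces. This shows that the class of the cover is $\sum_x\phi(x)$. By the same lemma, $\phi$ is a polynomial of degree at most $j$, so the sum vanishes if $s>j$. If $s=j$, then $q=2$ and the sum equals $\langle x_1\cup\dots\cup x_j,[N]\rangle$, where the $x_i$ are the coordinate characters. This is the degree of the Albanese map modulo 2. In both cases $S'$ gives the same value.
\end{proof}

\begin{remark}
The surfaces with $p_g=q=1$ and $K^2=g=4$ in \cite{Lin17} lie on a relative cubic cone and miss its vertex. Projection from the vertex exhibits a general one as a double cover of an irregular surface $Y$ with $K_Y$ numerically trivial, branched along a smooth ample curve. Hence its fundamental group is $\pi_1(Y)$ (cf. \cite{Nor83}), which contains $\Z^4$ with finite index. In Theorem \ref{abelian} their class is given by $K^2/\chi=4$, Albanese degree 2 and spin universal cover.
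\end{remark}

\section{Appendix}
We collect here the known results used above.

\begin{theorem}[Freedman \cite{Fre82}; see \cite{FQ90,PRT20}]\label{freedman}
Let $U$ be a simply connected 4-manifold, not necessarily compact. If $H_2(U,\Z)$ contains a hyperbolic pair, then $U\approx U_0\#W$ for some 4-manifold $U_0$.
\end{theorem}

\begin{theorem}[Kreck \cite{Kre99}]\label{kreck}
Let $X$, $X'$ be closed smooth 4-manifolds with $e(X)=e(X')$. Let $c:X\to K(\pi,1)$ and $c':X'\to K(\pi,1)$ induce isomorphisms of fundamental groups. Assume one of the following:

(i) neither universal cover is spin, $\sigma(X)=\sigma(X')$ and $c_*[X]=c'_*[X']$;

(ii) $X$ and $X'$ have spin structures for which $[X,c]=[X',c']$ in $\Omega_4^\Spin(K(\pi,1))$.

\noindent Then $X\#kW$ and $X'\#kW$ are orientedly diffeomorphic for some $k$.
\end{theorem}

\begin{theorem}[Gompf \cite{Gom84}]\label{gompf}
Homeomorphic closed oriented smooth 4-manifolds become diffeomorphic after connected sum with sufficiently many copies of $W$.
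\end{theorem}

\begin{theorem}[Atiyah \cite{Ati76}, Dodziuk \cite{Dod77}; see \cite{Luc02} Chapter 1]\label{L2}
Let $X$ be a closed Riemannian 4-manifold with infinite fundamental group $\pi$, and let $\beta$ be the first $L^2$-Betti number of $\pi$. The space $\cH$ of $L^2$ harmonic 2-forms on $\widetilde X$ is isomorphic, by Poincar\'e duality, to the second reduced $\ell^2$-homology. The latter can be computed from any finite complex homotopy equivalent to $X$. Moreover
$$\dim_\pi\cH=e(X)+2\beta,\qquad\dim_\pi\cH^+-\dim_\pi\cH^-=\sigma(X).$$
For a finite connected 2-complex $C$ with fundamental group $\pi$ one has $\dim_\pi H_2^{(2)}(\widetilde C)=e(C)+\beta$.
\end{theorem}

Recall that $\Omega_i^\Spin=\Z,\ \Z/2,\ \Z/2,\ 0,\ \Z$ for $i=0,\dots,4$, and that the last group is detected by the signature. Part (i) of the next lemma is classical (see \cite{Ati71,Mum71}). Parts (ii) and (iii) hold because curves and tori become wedges of spheres after suspension.

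\begin{lemma}\label{spin}
(i) The bordism class of a closed spin 1-manifold $N$ is the dimension modulo 2 of the space of flat sections of its real spinor bundle. Twisting by $x\in H^1(N,\Z/2)$ adds $\langle x,[N]\rangle$ to it. The class of a compact Riemann surface $N$ with a theta characteristic $\vartheta$ is $h^0(\vartheta)$ modulo 2. The function $x\mapsto h^0(\vartheta\otimes x)+h^0(\vartheta)$ modulo 2 is a quadratic form on $H^1(N,\Z/2)$, whose bilinear form is the cup product.

(ii) If $B$ is a curve, a class $[X\to B]\in\Omega_4^\Spin(B)$ is determined by $\sigma(X)$ and by the class of a regular fibre in $\Omega_2^\Spin$.

(iii) A class $[X\to(S^1)^m]\in\Omega_4^\Spin((S^1)^m)$ is determined by the classes in $\Omega^\Spin_{4-|I|}$ of regular fibres of the coordinate projections $X\to(S^1)^I$, where $I\subset\{1,\dots,m\}$ and $|I|\leq4$.
\end{lemma}

\end{document}
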